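\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Ramified Doubling Integrals for Classical Groups]
{Ramified Doubling Integrals and the Standard $L$-function for Classical Groups: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

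\begin{abstract}
We give a short proof of Y.~Jin's integral representation of standard $L$-functions, with their ramified Euler factors, for orthogonal, symplectic, unitary and quaternionic groups. One triangular system of linear equations turns every ramified doubling integral in question into an integral of Godement--Jacquet type on $\GL_m$. Jin's three ramified sections then correspond to three Schwartz functions on a matrix algebra. The argument gives the exact constants and corrects several details of the original formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Arithmetic applications of the doubling method of Garrett \cite{G} and Piatetski-Shapiro and Rallis \cite{PSR} need explicit sections at the ramified places, together with the exact values of their zeta integrals. Shimura \cite{Sh95} and B\"ocherer and Schmidt \cite{BS} found such sections for symplectic groups, and Jin \cite{Jin} extended them to all classical groups. The purpose of this paper is to simplify the proof of Jin's theorem. We state the result first and then describe the method and its sources.

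\subsection{The integral representation}

Let $G$ be the isometry group of an $\epsilon$-hermitian space of dimension $n=2m+r$ and Witt index $m\geq1$ over a number field. Let $\phi$ be a cuspidal Hecke eigenform of level $K(\fn)$ and $\chi$ a Hecke character, as in Section \ref{sec:main}. The function $L(s,\phi\times\chi)$ is the Dirichlet series of Hecke eigenvalues recalled in Section \ref{sec:hecke}. It includes Euler factors at the primes of $\fn$ where $\chi$ is unramified. Write $\cZ(s;\phi,f_s)$ for the global doubling integral attached to a section $f_s$.

\begin{thm}\label{thm:intro}
(Theorem \ref{thm:main}, Propositions \ref{prop:nonzero}, \ref{prop:hol}; cf.\ \cite[Theorem 1.1]{Jin}) For a section $f_s$ given explicitly at all finite places,
\[
\cZ(s;\phi,f_s)=C\cdot L\left(s+\tfrac12,\phi\times\chi\right)\cdot\cZ_\infty(s;\phi_\infty,f_s^\infty)\cdot\langle\phi',\phi\rangle .
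\]
Here $C$ is an explicit nowhere vanishing function of $s$, $\phi'$ is an explicit translate of $\phi$, and $f_s^\infty$ can be chosen with $\cZ_\infty\neq0$. For holomorphic $\phi$ of scalar weight one can take $\cZ_\infty$ to be the product of gamma factors in Proposition \ref{prop:hol}.
\end{thm}

We also prove the two explicit versions \cite[Theorems 2.2 and 6.1]{Jin}, the second of which contains the modification factor at $\boldsymbol p$. Some of the formulas printed there need correction, and Remarks \ref{rem:compare} and \ref{rem:gamma} say which. The applications to algebraicity and $p$-adic interpolation \cite[Theorems 1.2 and 1.3]{Jin} are not reproved here.

\subsection{The method}

The difficulty lies at the ramified places, especially when $r>0$. In \cite[Section 4]{Jin} there are three ramified sections. For each of them one multiplies out a $6\times6$ block matrix depending on a general $g\in G$, solves for the support, and rearranges the result into Hecke double cosets.

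We make one computation instead. A section is a function of a basis of a Lagrangian subspace, and the Lagrangian attached to $g$ is its graph. The Gauss decomposition of $g$ supplies a basis of the graph in which the equations for the big cell are triangular, so the support can be read off (Lemma \ref{lem:key}). The unipotent variables then disappear from the integral, and each of the three cases follows by a scalar change of variable in $\GL_m$ (Corollary \ref{cor:three}). No coset representatives in $G$ or Satake maps are used, and the argument is the same for all five types of group, at split and nonsplit places. In particular the tame level of a unitary group may contain split primes, which \cite{Jin} excludes.

Several ideas come from earlier work. For symplectic groups, the section $f^\dagger$ is due to Shimura \cite{Sh95}, and the twists $f^\ddagger,f^p$ to B\"ocherer and Schmidt \cite{BS}. The closest precedent for our method is the work of Liu \cite{Liu} and Liu and Rosso \cite{LiuR}, where big cell sections for symplectic groups (so $r=0$) are specified by Schwartz functions and the integral at $p$ is reduced to the Levi subgroup. For Godement--Jacquet integrals at split places of unitary groups see \cite{EHLS}; the general principle behind such reductions is the multiplicativity of \cite{LR}. The Cayley transform, which appears in our middle block, is familiar from \cite{RS} and \cite[Section 6.1]{JLZ}. The unramified and holomorphic computations follow \cite{Sh97}. What we add is Lemma \ref{lem:key}, which makes the case $r>0$ as short as the case $r=0$.

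Section \ref{sec:global} sets up the global integral and states the precise theorem. Section \ref{sec:hecke} treats the local $L$-factors. The non-archimedean integrals are computed in Section \ref{sec:local} and the archimedean ones in Section \ref{sec:arch}.

\section{The Global Integral and the Main Result}\label{sec:global}

\subsection{The doubling embedding and frames}

Let $F$ be a number field and $D$ an $F$-algebra with center $E$ and involution $\rho$. There are five cases:

\smallskip
\begin{tabular}{ll}
(Case I, II) & $D=F$, with $\epsilon=1$, resp.\ $\epsilon=-1$,\\
(Case III, IV) & $D$ a quaternion division algebra, with $\epsilon=1$, resp.\ $\epsilon=-1$,\\
(Case V) & $D=E$ a quadratic extension of $F$, with $\epsilon=-1$.
\end{tabular}
\smallskip

\noindent The involution is the identity, the main involution and the Galois conjugation respectively. For a matrix $x$ put $x^*={}^tx^\rho$ and $\hat x=(x^*)^{-1}$, and let $\nu$ be the reduced norm. Let $G=\{g\in\GL_n(D):g\Phi g^*=\Phi\}$ and $H=\{h\in\GL_{2n}(D):hJ_nh^*=J_n\}$, where
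\[
\Phi=\begin{bmatrix}0&0&1_m\\0&\theta&0\\ \epsilon1_m&0&0\end{bmatrix},\qquad
J_n=\begin{bmatrix}0&1_n\\ \epsilon1_n&0\end{bmatrix},\qquad \theta^*=\epsilon\theta\in\GL_r(D).
\]
As usual we leave out the split binary orthogonal group, for which Petersson products diverge. Following \cite{Jin}, embed $G\times G$ in $H$ by $(g_1,g_2)\mapsto R\,\diag[g_1,g_2]R^{-1}$, where
\[
R=\begin{bmatrix}
0&\frac\epsilon2&0&0&\frac\epsilon2&0\\
0&0&0&0&0&-\epsilon\\
1&0&0&0&0&0\\
0&\theta^{-1}&0&0&-\theta^{-1}&0\\
0&0&0&1&0&0\\
0&0&1&0&0&0
\end{bmatrix}.
\]
The block rows have sizes $r,m,m,r,m,m$ and the block columns have sizes $m,r,m,m,r,m$.

Let $\chi$ be a Hecke character of $E$, and let $\kappa=\frac{n-1}2,\frac{n+1}2,\frac{2n+1}2,\frac{2n-1}2,\frac n2$ in Cases I--V. For an invertible local or adelic matrix $a$ of any size put
\[
\omega(a)=\chi(\nu(a))\,|\mathrm N_{E/F}\,\nu(a)|^{s+\kappa}.
\]
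Let $P\subset H$ be the upper triangular Siegel parabolic subgroup. A \emph{section} is a smooth function on $H$ with $f(ph)=\omega(d_p)^{-1}f(h)$, where $d_p$ is the lower right block of $p\in P$.

We call the $n\times2n$ matrix $Y_h=[0\;1_n]\,hR$ the \emph{frame} of $h$. It determines $h$ modulo the unipotent radical of $P$, and $Y_{ph}=d_pY_h$. Hence a section is a function $f[Y]$ of frames such that
\begin{equation}\label{eq:hom}
f[aY]=\omega(a)^{-1}f[Y]\qquad(a\in\GL_n(D)).
\end{equation}
If $Y_h$ has block columns $Y_1,\dots,Y_6$, the lower half $Y_hR^{-1}=[C_1\;C_2]$ of $h$ is given by
\begin{equation}\label{eq:coord}
C_1=\big[\epsilon(Y_2+Y_5),\ -\epsilon Y_6,\ Y_1\big],\qquad
C_2=\big[\tfrac12(Y_2-Y_5)\theta,\ Y_4,\ Y_3\big].
\end{equation}
Finally put
\[
\delta=\begin{bmatrix}1_n&0\\ \delta'&1_n\end{bmatrix},\qquad
\delta'=\begin{bmatrix}0_r&0&0\\0&0&-1_m\\0&\epsilon1_m&0\end{bmatrix},\qquad
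B=\begin{bmatrix}0&\theta^{-1}&0\\-1_m&0&0\\0&0&1_m\end{bmatrix}.
\]
Then $Y_\delta=B\,[1_n,\,-1_n]$, and therefore
\begin{equation}\label{eq:graph}
Y_{\delta(g,1)}=B\,[g,\,-1_n].
\end{equation}

\subsection{The global zeta integral}

Let $\pi$ be a unitary cuspidal representation of $G(\A)$. The pairing $\langle\phi_1,\phi_2\rangle=\int_{G(F)\backslash G(\A)}\overline{\phi_1}\phi_2$ is linear in the \emph{second} variable. With $E(h;f_s)=\sum_{\gamma\in P(F)\backslash H(F)}f_s(\gamma h)$, set
\[
\cZ(s;\phi_1,\phi_2,f_s)=\int_{(G(F)\backslash G(\A))^2}E((g_1,g_2);f_s)\,\overline{\phi_1(g_1)}\,\phi_2(g_2)\,\chi(\nu(g_2))\,dg_1\,dg_2 .
\]
Like \cite{Jin}, we start from the basic identity of the doubling method (\cite{PSR}; see \cite{Y,Cai} for all five cases). It says that, for $\mathrm{Re}(s)$ large, $g\mapsto f_s(\delta(g,1))$ is integrable on $G(\A)$ and
\begin{equation}\label{eq:basic}
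\cZ(s;\phi_1,\phi_2,f_s)=\int_{G(\A)}f_s(\delta(g,1))\,\langle\pi(g)\phi_1,\phi_2\rangle\,dg .
\end{equation}
We take $\mathrm{Re}(s)$ large throughout. The resulting identities persist under meromorphic continuation.

\subsection{Statement of the main result}\label{sec:main}

Fix a maximal order $\cO$ of $D$. At a finite place $v$ with prime $\fp=(\varpi)$, a congruence modulo $\fp^a$ means a congruence of entries modulo $\fp^a\cO_v$. For $\fc\geq1$, let $K(\fp^\fc)$ consist of those elements of $G(F_v)\cap\GL_n(\cO_v)$ that are block upper triangular modulo $\fp^\fc$ and whose middle block is $\equiv1_r$ modulo $\fp$.

Let $\fn=\fn_1\fn_2\fn_3=\prod_v\fp_v^{\fc_v}$ with pairwise coprime factors, where $\fn_3$ is either trivial or a prime $\boldsymbol p$. Put $K_v=K(\fp_v^{\fc_v})$ for $v\mid\fn$ and $K_v=G(F_v)\cap\GL_n(\cO_v)$ at the other finite places. Each $K_v$ has volume $1$, and $K(\fn)=\prod_vK_v$. We assume:
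\begin{enumerate}
\item $2\in\cO_v^\times$ and $\theta\in\GL_r(\cO_v)$ for $v\mid\fn$;
\item $0\neq\phi\in\pi$ is fixed by $K(\fn)$ and, at each finite $v\nmid\fn_2$, is an eigenvector of the Hecke operators of Section \ref{sec:hecke};
\item $\chi$ has conductor $\fn_2$;
\item if $\fn_3=\boldsymbol p$, the $U(\boldsymbol p)$-eigenvalue of $\phi$ is nonzero, and in Case V the prime $\boldsymbol p$ does not split in $E$.
\end{enumerate}

For $u\in\GL_m(D_v)$ write $t(u)=\diag[u,1_r,\hat u]$. For $v\mid\fn$ put
\[
\zeta_v=\varpi_v^{\fc_v}\cdot1_m,\qquad
w=\begin{bmatrix}0&0&1_m\\0&1_r&0\\ \epsilon1_m&0&0\end{bmatrix}.
\]
Define $\eta_1,\eta_2,\eta\in G(\A)$ by the following table, their other components being $1$.
\[
\begin{array}{c|ccc|c}
 &\eta_{1,v}&\eta_{2,v}&\eta_v&\text{section}\\ \hline
v\mid\fn_1&w&1&-t(\zeta_v)^{-1}w&f^\dagger\\
v\mid\fn_2&1&w&-t(\zeta_v)^{-1}w&f^\ddagger\\
v\mid\fn_3&1&t(\zeta_v)&-1&f^p
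\end{array}
\]
We set $\cZ(s;\phi,f_s)=\cZ(s;\pi(\eta_1)\phi,\pi(\eta_2)\phi,f_s)$ and $\phi'=\pi(\eta)\phi$.

\begin{thm}\label{thm:main}
Let $f_s$ be the product of the sections $f^0$ of Section \ref{sec:unr} at the finite $v\nmid\fn$, the sections $f^\dagger,f^\ddagger,f^p$ of Section \ref{sec:three} as in the table, and any archimedean section $f_s^\infty$. Then
\begin{equation}\label{eq:main}
\begin{aligned}
\cZ(s;\phi,f_s)={}&\prod_{v\mid\fn}C_v\cdot L\left(s+\tfrac12,\phi\times\chi\right)M\left(s+\tfrac12,\phi\times\chi\right)\\
&\times\int_{G(F_\infty)}f_s^\infty(\delta(g,1))\,\langle\pi(g)\phi',\phi\rangle\,dg .
\end{aligned}
\end{equation}
Here:\\
(a) $M=1$ if $\fn_3$ is trivial, and otherwise $M$ is the factor \eqref{eq:M} at $\boldsymbol p$;\\
(b) the constants $C_v$ are given in Corollary \ref{cor:three};\\
(c) the section $f^\ddagger$ depends on an integer $1\leq k_v\leq\fc_v$, and if $k_v=\fc_v$ for all $v\mid\fn_2$ then no $C_v$ vanishes.
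\end{thm}

\begin{rem}\label{rem:compare}
The setting of \cite[Theorem 2.2]{Jin} is that of trivial $\fn_3$. The two cases of \cite[Theorem 6.1]{Jin} are obtained by absorbing $\boldsymbol p^{\boldsymbol c}$ into $\fn_2$, or by taking $\fn_3=\boldsymbol p$. At $v\mid\fn_1$ our formula is that of \cite{Jin}. Elsewhere there are the following differences.

(1) The section $f^\ddagger$ of \cite{Jin} is the one with $k_v=1$. The constant printed there omits the factors $\omega(\epsilon\zeta_v)^{-1}$ and $\gamma_1$ of Corollary \ref{cor:three}. The second can be zero when $r>0$ and $\fc_v>1$ (Remark \ref{rem:zero}), and this is why we also allow $k_v>1$.

(2) At $v\mid\fn_3$, \cite{Jin} takes $\eta_{2,v}=w$. Proposition \ref{prop:GJ} then produces the adjoints of the Hecke operators, and $\phi$ is not assumed to be an eigenvector of these. Our choice of $\eta_{2,v}$ avoids the problem.

(3) In Case V, our $\chi$ is the $\chi\circ\rho$ of the induced representation and global integral in \cite{Jin}. It is this convention that matches the Dirichlet series and the archimedean section used there.

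(4) Our $f^0$ is the spherical section of \cite{Jin} whenever $R\in\GL_{2n}(\cO_v)$. At the finitely many other places the spherical section need not be invariant under $K_v\times K_v$, whereas $f^0$ always is.
\end{rem}

\section{Hecke Operators and Euler Factors}\label{sec:hecke}

In this section and the next we fix a finite place and drop it from the notation. The letter $\pi$ now denotes any unitary representation of the local group $G$. A double coset acts on $K$-fixed vectors by $\phi|[K\xi K]=\int_{K\xi K}\pi(g)\phi\,dg$. The global $L$-function is the product of the local factors below, with the factor $1$ at $v\mid\fn_2$.

\subsection{Unramified factors}

Let $v\nmid\fn$, and let $\phi|[K\xi K]=\lambda_\xi\phi$ for all $\xi\in G$. Since $\cO$-lattices are free, $\cO^n\cap\cO^n\xi=\cO^nd_\xi$ for some $d_\xi\in\GL_n(D)$. The number $\omega(d_\xi)$ depends only on $K\xi K$. Put
\begin{equation}\label{eq:Lunr}
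L\left(s+\tfrac12,\phi\times\chi\right)=b(s,\chi)\sum_{\xi\in K\backslash G/K}\lambda_\xi\,\omega(d_\xi).
\end{equation}
Here $b(s,\chi)$ is the usual normalizing product of abelian $L$-factors, listed in \cite[Section 3]{Jin}. It also multiplies the section $f^0$, so its shape plays no role. If $\xi=t(u)$ with $u$ integral, then $\omega(d_\xi)=\omega(u)$. Thus \eqref{eq:Lunr}, written out with the Cartan decomposition, is the definition in \cite{Jin}.

\subsection{Ramified factors}

Let $v\mid\fn$ and $K=K(\fp^\fc)$. Let $U^+$ and $U^-$ be the groups of block upper and lower unipotent elements of $G$. Their elements have the form
\begin{equation}\label{eq:unip}
\begin{bmatrix}1&x_+'&y_+\\0&1&x_+\\0&0&1\end{bmatrix},\quad
\begin{bmatrix}1&0&0\\x_-&1&0\\y_-&x_-'&1\end{bmatrix},\qquad
x'_+=-x_+^*\theta^{-1},\quad x_-'=-\epsilon x_-^*\theta^{-1}.
\end{equation}
For $a\geq0$ let $U_a^\pm$ be the subgroup on which $x_\pm,y_\pm\equiv0$ modulo $\fp^a$. Conjugation by $w$ interchanges $U_a^+$ and $U_a^-$. Let $G_0$ be the isometry group of $\theta$, placed in the middle block, and $G_0(k)$ its principal congruence subgroup of level $\fp^k$. Put $\fM=\GL_m(D)\cap\Mat_m(\cO)$, $\fM^\times=\GL_m(\cO)$ and $K_0=t(\fM^\times)G_0(1)$.

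Suppose that the lower right $m\times m$ block $d$ of $g\in G$ is invertible. The last block row of $g$ is then $d$ times that of a unique $g_-\in U^-$, and $gg_-^{-1}$ is block upper triangular. This gives the unique Gauss decomposition
\begin{equation}\label{eq:gauss}
g=g_+\,\diag[u,e,\hat u]\,g_-,\qquad g_\pm\in U^\pm,\quad u\in\GL_m(D),\quad e\in G_0 .
\end{equation}
In particular $K=U_0^+K_0U_\fc^-$. We give $U_0^+$, $\fM^\times$, $G_0(1)$ and $U_\fc^-$ volume $1$. In the coordinates \eqref{eq:gauss} the Haar measure of $G$ is
\begin{equation}\label{eq:haar}
dg=\Delta(u)\,dg_+\,du\,de\,dg_-,\qquad \Delta(u)=\vol\big(t(u)U_0^+t(u)^{-1}\big)^{-1}.
\end{equation}

Now let $v\mid\fn_1\fn_3$. The hypothesis on $\phi$ is that $\phi|[Kt(u)K]=\lambda_u\phi$ for all $u\in\fM$. The operator $U(\fp)$ is the one with $u=\varpi\cdot1_m$. For a bounded $\fM^\times$-bi-invariant function $\varphi$ on $\fM$ put
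\[
\lambda(\varphi)=\sum_{u\in\fM^\times\backslash\fM/\fM^\times}\varphi(u)\,\omega(u)\,\lambda_u .
\]
The ramified $L$-factor is defined by $L(s+\frac12,\phi\times\chi)=\lambda(\one_\fM)$. The next lemma is the standard description of Hecke operators of contracting elements, as in \cite[Section 4]{Cas}.

\begin{lem}\label{lem:hecke}
The map $\lambda$ takes convolutions to products. If $\psi$ is fixed by $U_0^+$, then
\[
\int_\fM\varphi(u)\,\omega(u)\,\langle\psi,\pi(t(u))\phi\rangle\,\Delta(u)\,du=\lambda(\varphi)\,\langle\psi,\phi\rangle .
\]
\end{lem}

\begin{proof}
For $u\in\fM$ we have $t(u)U_0^+t(u)^{-1}\subset U_0^+$ and $t(u)^{-1}U_\fc^-t(u)\subset U_\fc^-$. By the first inclusion the operators
\[
\sigma(u)=\Delta(u)\int_{U_0^+}\pi(g_+t(u))\,dg_+
\]
satisfy $\sigma(uu')=\sigma(u)\sigma(u')$. The two inclusions together give $Kt(u)K=U_0^+K_0t(u)K_0U_\fc^-$. So these double cosets are indexed by $\fM^\times\backslash\fM/\fM^\times$, and by \eqref{eq:haar}
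\[
\phi|[Kt(u)K]=\int_{\fM^\times u\fM^\times}\sigma(u')\phi\,du' .
\]
Hence $\int_\fM\varphi(u)\omega(u)\sigma(u)\phi\,du=\lambda(\varphi)\phi$, which proves both assertions.
\end{proof}

\subsection{The modification factor}\label{sec:M}

Let $v\mid\fn_3$. Write $\Mat_m(\cO)=\Mat_{m'}(\cO')$, where $\cO'$ is the maximal order of a division algebra. Thus $m'=2m$ if $D$ is a split quaternion algebra and $m'=m$ otherwise. Let $\widetilde\varpi$ be a uniformizer of $\cO'$ and $Q$ the size of its residue field. Put $u_j=\diag[1_{m'-j},\widetilde\varpi1_j]$, let $\tau_j$ be the characteristic function of $\fM^\times u_j\fM^\times$, and define
\begin{equation}\label{eq:M}
\mathcal P(X)=\sum_{j=0}^{m'}(-1)^jQ^{j(j-1)/2}\lambda(\tau_j)X^j,\qquad
M\left(s+\tfrac12,\phi\times\chi\right)=\mathcal P(Q).
\end{equation}
To recognize this factor, recall Tamagawa's identity \cite{T}. If $u\in\fM$ has corank $i$ modulo $\widetilde\varpi$, then $(\tau_j*\one_\fM)(u)$ is the number $\binom ij_Q$ of subspaces of codimension $j$ in an $i$-dimensional space. Since $\sum_j(-1)^jQ^{j(j-1)/2}\binom ij_Q=0$ for $i>0$, Lemma \ref{lem:hecke} gives $\mathcal P(1)\lambda(\one_\fM)=1$. So $M$ is the inverse of the ramified $L$-factor with every Satake parameter multiplied by $Q$. This is the factor listed case by case in \cite[Proposition 4.6]{Jin}.

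\section{The Non-archimedean Integrals}\label{sec:local}

The local integral is
\[
\cZ(\phi_1,\phi_2,f)=\int_Gf(\delta(g,1))\,\langle\pi(g)\phi_1,\phi_2\rangle\,dg .
\]

\subsection{The unramified integrals}\label{sec:unr}

For a frame $Y$ write $\{x\in D^n:xY\in\cO^{2n}\}=\cO^nd(Y)$, and set
\[
f^0[Y]=b(s,\chi)\,\omega(B)\,\omega(d(Y)).
\]
This is a section, because one can take $d(aY)=d(Y)a^{-1}$. If $R\in\GL_{2n}(\cO)$, it has the constant value $b(s,\chi)$ on $H\cap\GL_{2n}(\cO)$.

\begin{prop}\label{prop:unr}
For $v\nmid\fn$ and any vector $\psi$ we have $\cZ(\psi,\phi,f^0)=L(s+\frac12,\phi\times\chi)\langle\psi,\phi\rangle$.
\end{prop}

\begin{proof}
By \eqref{eq:graph}, $f^0(\delta(g^{-1},1))=b(s,\chi)\,\omega(d_g)$. So the integral is $b(s,\chi)\int_G\omega(d_g)\langle\psi,\pi(g)\phi\rangle\,dg$, and \eqref{eq:Lunr} applies.
\end{proof}

The same definition and proof work if $K$ is the stabilizer of any other $\cO$-lattice in place of $\cO^n$.

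\subsection{The ramified integrals}

Let $v\mid\fn$. Fix integers $a\geq0$ and $k\geq1$, and a compactly supported function $\varphi$ on $\Mat_m(D)$ that is invariant under translation by $\Mat_m(\fp^a\cO)$. Cut an $n\times n$ matrix $S=-\epsilon S^*$ into blocks $S_{ij}$ according to $n=r+m+m$. Put $\Psi(S)=\varphi(S_{32})$ if
\begin{equation}\label{eq:box}
S_{11}\equiv0\ \bmod\fp^k,\qquad S_{12},\,S_{13},\,S_{22},\,S_{33}\equiv0\ \bmod\fp^a,
\end{equation}
and $\Psi(S)=0$ otherwise. Let $f=f_{\varphi,a,k}$ be the section supported on the big cell with $f\left(J_n\left[\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right]\right)=\Psi(S)$. In the notation \eqref{eq:coord},
\begin{equation}\label{eq:bigcell}
f[Y]=\omega(\epsilon C_1)^{-1}\,\Psi(C_1^{-1}C_2)
\end{equation}
if $C_1$ is invertible, and $f[Y]=0$ if it is not.

\begin{lem}\label{lem:key}
We have $f(\delta(-g^{-1},1))=0$ unless $g=g_+\diag[u,e,\hat u]g_-$ with $g_\pm\in U_a^\pm$ and $e\in G_0(k)$. For such $g$,
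\[
f(\delta(-g^{-1},1))=\omega(-\Phi)\,\omega(1+e^{-1})^{-1}\,\omega(u)\,\varphi(u).
\]
\end{lem}

\begin{proof}
By \eqref{eq:graph} the frame is $-B[g^{-1},1_n]$, and its row space is the graph $\{(y,yg)\}$.

Suppose that $f$ does not vanish on this frame. Then every vector of the graph, multiplied by $R^{-1}$, has the form $(\xi,\xi S)$ for one matrix $S$ satisfying \eqref{eq:box}. Let $y=(0,0,y_3)$, where the row vector $y_3$ annihilates the lower right block of $g$, so that $yg=(y_4,y_5,0)$. By \eqref{eq:coord},
\[
\xi=(\epsilon y_5,0,0),\qquad \xi S=(-\tfrac12y_5\theta,\,y_4,\,y_3).
\]
Thus $y_5(\epsilon S_{11}+\frac12\theta)=0$. The matrix in parentheses is invertible modulo $\fp$, so $\xi=0$ and hence $y_3=0$. The lower right block of $g$ is therefore invertible.

We may now assume that $g$ has the form \eqref{eq:gauss}. Name the entries of $g_+^{-1}$ and $g_-$ as in \eqref{eq:unip}, and put $A=\diag[u,e,1_m]\,g_-$. Then
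\[
Y:=A\,[g^{-1},1_n]=\left[\begin{array}{ccc|ccc}
1&x_+'&y_+&u&0&0\\
0&1&x_+&ex_-&e&0\\
0&0&u^*&y_-&x_-'&1
\end{array}\right].
\]
For this frame the equation $C_1S=C_2$ reads
\begin{equation}\label{eq:system}
\begin{bmatrix}\epsilon x_+'&0&1\\ \epsilon(1+e)&0&0\\ \epsilon x_-'&-\epsilon&0\end{bmatrix}S=
\begin{bmatrix}\frac12x_+'\theta&u&y_+\\ \frac12(1-e)\theta&ex_-&x_+\\ -\frac12x_-'\theta&y_-&u^*\end{bmatrix}.
\end{equation}
The matrix $C_1$ is invertible exactly when $1+e$ is, which is the case for $e\in G_0(k)$. The middle row of \eqref{eq:system} is
\[
\epsilon(1+e)\,[S_{11},S_{12},S_{13}]=[\tfrac12(1-e)\theta,\ ex_-,\ x_+].
\]
With $X=2\epsilon S_{11}\theta^{-1}$, its first entry says that $(1+e)X=1-e$, or equivalently $e(1+X)=1-X$. So $S_{11}\equiv0$ modulo $\fp^k$ if and only if $e\in G_0(k)$. In that case $e$ and $1+e$ lie in $\GL_r(\cO)$, so $S_{12},S_{13}\equiv0$ modulo $\fp^a$ if and only if $x_\pm\equiv0$ modulo $\fp^a$. When this holds too, the other two rows of \eqref{eq:system} give
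\[
S_{32}\equiv u,\qquad S_{33}\equiv y_+,\qquad S_{22}\equiv-\epsilon y_-\pmod{\fp^a}.
\]
Hence \eqref{eq:box} is equivalent to $g_\pm\in U_a^\pm$ and $e\in G_0(k)$, and then $\Psi(S)=\varphi(u)$.

By \eqref{eq:hom} and \eqref{eq:bigcell}, the value we want is
\[
f[-BA^{-1}Y]=\omega(u)\,\omega(e)\,\omega(-\epsilon C_1B)^{-1}\varphi(u).
\]
It remains to note that
\[
-\epsilon C_1B=-\begin{bmatrix}0&*&\epsilon\\0&(1+e)\theta^{-1}&0\\1&*&0\end{bmatrix}
\]
has the same reduced norm as $-\diag[1_m,1+e,1_m]\,\Phi^{-1}$.
\end{proof}

Put
\[
\gamma_k=\omega(-\Phi)\int_{G_0(k)}\omega(1+e)^{-1}\,de .
\]
If $\chi$ is unramified then $\gamma_1=1$. If the conductor of $\chi$ divides $\fp^k$, the integrand is the constant $\omega(2\cdot1_r)^{-1}$, so $\gamma_k\neq0$.

\begin{prop}\label{prop:GJ}
Let $\phi_1$ be fixed by $U_a^+$, and let $\phi_2$ be fixed by $U_a^-$ and $G_0(k)$. Then $\cZ(\phi_1,\phi_2,f_{\varphi,a,k})$ equals
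\[
\gamma_k\,\vol(U_a^+)\,\vol(U_a^-)\int_{\GL_m(D)}\varphi(u)\,\omega(u)\,\langle\pi(-1)\phi_1,\pi(t(u))\phi_2\rangle\,\Delta(u)\,du .
\]
\end{prop}

\begin{proof}
Replace $g$ by $-g^{-1}$ in the integral, so that the matrix coefficient becomes $\langle\pi(-1)\phi_1,\pi(g)\phi_2\rangle$. On the support found in Lemma \ref{lem:key} it does not depend on $g_+$, $e$ or $g_-$. Now apply \eqref{eq:haar}.
\end{proof}

\subsection{The three local sections}\label{sec:three}

Recall that $\zeta=\varpi^\fc\cdot1_m$. The sections in Theorem \ref{thm:main} are the $f_{\varphi,a,k}$ with the following data.
\[
\begin{array}{c|c|c|l}
 &a&k&\varphi(u)\\ \hline
f^\dagger&\fc&1&\one_{\Mat_m(\cO)}(\zeta^{-1}u)\\[2pt]
f^\ddagger&0&1\leq k\leq\fc&\omega(\epsilon\zeta u)^{-1}\,\one_{\fM^\times}(\zeta u)\\[2pt]
f^p&0&1&\displaystyle\sum_{i=0}^{m'}(-1)^iQ^{i(i-1)/2-im'}\sum_{\beta\in\fM^\times u_i^{-1}\fM^\times/\fM^\times}\one_{\beta\Mat_m(\cO)}(u)
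\end{array}
\]
For $k=1$ these are the sections of \cite[Sections 4.3--4.5]{Jin}. Indeed, the last two are defined there as sums of unipotent translates of $f_{\one_{\Mat_m(\cO)},0,1}$, and these translations just shift the variable $S_{32}=-\epsilon S_{23}^*$.

Put $\mu=[U_\fc^+:t(\zeta)U_0^+t(\zeta)^{-1}]$. Since $[U_0^\pm:U_\fc^\pm]=\Delta(\zeta)/\mu$, we have
\begin{equation}\label{eq:vol}
\vol(U_\fc^+)\vol(U_\fc^-)=\mu\,\Delta(\zeta)^{-1},\qquad \vol(U_0^+)\vol(U_0^-)=\mu^{-1}\Delta(\zeta).
\end{equation}
At $v\mid\fn_3$ put also $\zeta'=\varpi\widetilde\varpi^{-1}\cdot1_{m'}$. Either $\zeta'\in\fM^\times$ and $\lambda_{\zeta'}=1$, or $\zeta'^2\in\varpi\fM^\times$ and, by Lemma \ref{lem:hecke}, $\lambda_{\zeta'}^2$ is the $U(\fp)$-eigenvalue. In both cases $\lambda_{\zeta'}\neq0$.

\begin{cor}\label{cor:three}
Let $v\mid\fn$, let $\psi$ be any $K$-fixed vector, and let $f,\eta_1,\eta_2,\eta$ be as in Section \ref{sec:main}. Write $L$ and $M$ for the local factors at $s+\frac12$, with $M=1$ if $v\nmid\fn_3$. Then
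\[
\cZ(\pi(\eta_1)\psi,\pi(\eta_2)\phi,f)=C_v\cdot L\cdot M\cdot\langle\pi(\eta)\psi,\phi\rangle,
\]
where
\[
C_v=\begin{cases}
\mu\,\omega(\zeta)&v\mid\fn_1,\\
\gamma_k\,\mu^{-1}\,\omega(\epsilon\zeta)^{-1}&v\mid\fn_2,\\
(-1)^{m'}Q^{-m'(m'+1)/2}\,\mu^{-1}\,\omega(\zeta^{-1}\zeta')\,\lambda_{\zeta'}&v\mid\fn_3.
\end{cases}
\]
\end{cor}

\begin{proof}
We apply Proposition \ref{prop:GJ} and \eqref{eq:vol}. The invariance hypotheses hold because $w$ interchanges $U^+_a$ and $U_a^-$, both $w$ and $t(\zeta)$ commute with $G_0$, and $t(\zeta)^{-1}U_0^-t(\zeta)\subset U_\fc^-$.

For $f^\dagger$, the substitution $u\mapsto\zeta u$ gives
\[
\mu\,\omega(\zeta)\int_\fM\omega(u)\,\langle\pi(\eta)\psi,\pi(t(u))\phi\rangle\,\Delta(u)\,du .
\]
The vector $\pi(\eta)\psi$ is fixed by $t(\zeta)^{-1}U_\fc^+t(\zeta)\supset U_0^+$, so Lemma \ref{lem:hecke} finishes this case.

For $f^\ddagger$, the integrand is constant on its support $\zeta^{-1}\fM^\times$, and we get $C_v\langle\psi,\pi(\eta)\phi\rangle$. As $\eta^2=t(\epsilon1_m)\in K$, this equals $C_v\langle\pi(\eta)\psi,\phi\rangle$.

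For $f^p$, the substitution $u\mapsto\zeta^{-1}u$ and Lemma \ref{lem:hecke} give $\mu^{-1}\omega(\zeta)^{-1}\lambda(\varphi')\langle\pi(-1)\psi,\phi\rangle$, where $\varphi'(u)=\varphi(\zeta^{-1}u)$. Putting $j=m'-i$ in the definition of $\varphi$, we find that on $\GL_m(D)$
\[
\varphi'=(-1)^{m'}Q^{-m'(m'+1)/2}\sum_{j=0}^{m'}(-1)^jQ^{j(j-1)/2}\,Q^j\cdot\one_{\zeta'\fM^\times}*\tau_j*\one_\fM .
\]
Since $\lambda$ is multiplicative, it sends the last sum to $\omega(\zeta')\lambda_{\zeta'}\,\mathcal P(Q)\,L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be a finite set of finite places containing those that divide $\fn$. Restrict the integral \eqref{eq:basic} to $G(F_\infty)\prod_{v\in T}G(F_v)\prod_{v\notin T}K_v$, and integrate over the places of $T$ one at a time. Translation at other places affects neither $K_v$-invariance nor the Hecke eigenvalues at $v$, so Proposition \ref{prop:unr} or Corollary \ref{cor:three} applies at each step. We obtain \eqref{eq:main} with the $L$-factors outside $T$ replaced by $b_v(s,\chi)$. Now let $T$ grow and use dominated convergence. Assertion (c) holds because $\gamma_\fc\neq0$ and $\lambda_{\zeta'}\neq0$.
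\end{proof}

\begin{rem}\label{rem:zero}
(1) At $v\mid\fn_1$, the factorization $K=U_0^+K_0U_\fc^-$ shows that $\mu=[K\eta K:K]$. Hence $\mu\langle\pi(\eta)\phi,\phi\rangle=\langle\phi|[K\eta K],\phi\rangle$. For trivial central character this is the pairing $\langle\phi|U'(\fp^\fc),\phi\rangle$ of \cite[Proposition 4.2]{Jin}.

(2) Take Case V at an inert place, with $r=1$ and $\fc=2$. For $e\in G_0(1)$ we have $\frac{1+e}2=1+\frac{e-1}2$, so $e\mapsto\chi(\frac{1+e}2)$ is a character of $G_0(1)$ whose square is $\chi$. If $\chi$ is nontrivial on $G_0(1)$, then $\gamma_1=0$, and the integral of $f^\ddagger$ with $k=1$ vanishes identically.
\end{rem}

\section{The Archimedean Integrals}\label{sec:arch}

To deduce Theorem \ref{thm:intro}, take $\fn_3$ trivial and $k_v=\fc_v$ in Theorem \ref{thm:main}. It remains to write the integral in \eqref{eq:main} as $\cZ_\infty\cdot\langle\phi',\phi\rangle$.

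\subsection{Nonvanishing}

Suppose, as in \cite{Jin}, that $\phi=\phi_\infty\otimes\phi_{\mathrm f}$, and normalize $\phi_\infty$ to have length $1$. The integral in \eqref{eq:main} then has the required form, with
\[
\cZ_\infty(s;\phi_\infty,f_s^\infty)=\int_{G(F_\infty)}f_s^\infty(\delta(g,1))\,\langle\pi(g)\phi_\infty,\phi_\infty\rangle\,dg .
\]
The following argument is well known (cf.\ \cite{KR}).

\begin{prop}\label{prop:nonzero}
Given $s_0$ with large real part, there is a standard section $f_s^\infty$, finite under a maximal compact subgroup, such that $\cZ_\infty(s_0;\phi_\infty,f_{s_0}^\infty)\neq0$.
\end{prop}

\begin{proof}
By \eqref{eq:graph}, the map $g\mapsto P\delta(g,1)$ identifies $G(F_\infty)$ with the open set of Lagrangians that are graphs. So every function in $C_c^\infty(G(F_\infty))$ is $f(\delta(g,1))$ for a smooth section $f$ at $s_0$. A bump function near $1$ gives a nonzero integral. By absolute convergence, the integral is continuous for the supremum norm on a maximal compact subgroup of $H(F_\infty)$, and the finite vectors are dense for this norm. So some finite vector gives a nonzero integral, and we extend it to a standard section.
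\end{proof}

\subsection{Holomorphic forms}

Now take the setting of \cite[Section 5]{Jin}. The field $F$ is totally real, and in Cases II--V the group $G(F_v)$ is $\mathrm{Sp}_{2m}(\R)$, $\mathrm{Sp}_{2n}(\R)$, $\mathrm{SO}^*(2n)$ or $\mathrm U(m+r,m)$ for every $v\mid\infty$. Fix such a place, and embed $D_v$ in $\C$ or $\Mat_2(\C)$ so that $\nu$ becomes the determinant. After a complex change of basis, $G(F_v)$ lies in the standard way in $\mathrm U(n_+,n_-)$, where
\[
(n_+,n_-)=(m,m),\ (n,n),\ (n,n),\ (m+r,m).
\]
Its symmetric space $\mathcal D$ consists of the complex $n_+\times n_-$ matrices $z$ with $1-z^*z>0$ that are symmetric in Cases II and III, and alternating in Case IV. For $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ put $z=g\cdot0=bd^{-1}$ and $j(g)=\det d$. Then $|j(g)|^{-2}=\det(1-z^*z)$. That $\phi$ is holomorphic of weight $l=l_v$ at $v$ means that $j(g)^l\phi(g'g)$ is a holomorphic function of $z$ for every $g'\in G(\A)$.

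The base point for $H(F_v)$ is the image of $(0,0)$ under the doubling embedding. It is the negative subspace given by the last $n_-$ coordinates of the first copy and the first $n_+$ coordinates of the second. Up to a constant, the automorphy factor $J(h)$ at this point is the maximal minor of $Y_h$ in these columns. So \eqref{eq:graph} gives
\begin{equation}\label{eq:J}
J(\delta(g,1))=J(\delta)\,j(g).
\end{equation}
Assume that $\chi_v(x)=x^l|x|^{-l}$, and take the usual section
\[
f_{s,v}^\infty(h)=J(h)^{-l}\,|J(h)|^{\,l-s'},\qquad s'=[E:F](s+\kappa).
\]
In the normalization of \cite{Jin}, $J(\delta)=\nu(2\cdot1_m)$, so that $f_{s,v}^\infty(\delta)$ is a power of $2$.

We use Hua's integral \cite[Chapter II]{Hua} in the form given in \cite{FK}. Put $N(z)=\det(1-z^*z)$ and $\|z\|^2=\mathrm{tr}(z^*z)$, except in Case IV, where we take the square root of the former and half of the latter. Let $d^*z$ be the invariant measure on $\mathcal D$ that agrees at $0$ with the Euclidean measure of $\|\cdot\|$. Then for $\mathrm{Re}(x)$ large
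\begin{equation}\label{eq:hua}
\int_{\mathcal D}N(z)^x\,d^*z=\pi^{\mathsf d}\prod_{i=0}^{\mathsf r-1}\frac{\Gamma(x-\mathsf d/\mathsf r-i\mathsf a/2)}{\Gamma(x-i\mathsf a/2)},
\end{equation}
with rank $\mathsf r$, dimension $\mathsf d$ and multiplicity $\mathsf a$ as in the table. Its last column is the value of $x$ for which $N(z)^x=|j(g)|^{-l-s'}$.
\[
\begin{array}{c|ccc|c}
\text{Case}&\mathsf r&\mathsf d&\mathsf a&x\\ \hline
\text{II}&m&m(m+1)/2&1&(s+\kappa+l)/2\\
\text{III}&n&n(n+1)/2&1&(s+\kappa+l)/2\\
\text{IV}&\lfloor n/2\rfloor&n(n-1)/2&4&s+\kappa+l\\
\text{V}&m&m(m+r)&2&s+\kappa+l/2
\end{array}
\]
Let $c_l(s)$ be the right side of \eqref{eq:hua} at this $x$. We give $G(F_v)$ the Haar measure whose image on $\mathcal D$ is $d^*z$.

\begin{prop}\label{prop:hol}
If $\phi$ is holomorphic of weight $(l_v)_{v\mid\infty}$, the integral in \eqref{eq:main} equals $\cZ_\infty\cdot\langle\phi',\phi\rangle$ with
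\[
\cZ_\infty=\prod_{v\mid\infty}f_{s,v}^\infty(\delta)\,c_{l_v}(s).
\]
\end{prop}

\begin{proof}
The form $\phi'$ is bounded and holomorphic of the same weight. Fix $v$ and $g'\in G(\A)$, and write $j(g)^l\phi'(g'g)=\Xi(z)$. By \eqref{eq:J},
\[
\int_{G(F_v)}f_{s,v}^\infty(\delta(g,1))\,\overline{\phi'(g'g)}\,dg
=f_{s,v}^\infty(\delta)\int_{\mathcal D}N(z)^x\,\overline{\Xi(z)}\,d^*z .
\]
Averaging over the rotations $z\mapsto e^{i\vartheta}z$ replaces the holomorphic function $\Xi$ by $\Xi(0)=\phi'(g')$. So the right side is $f_{s,v}^\infty(\delta)\,c_l(s)\,\overline{\phi'(g')}$. Do this at every $v\mid\infty$, multiply by $\phi(g')$, and integrate over $G(F)\backslash G(\A)$.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\begin{rem}\label{rem:gamma}
The factor $c_l(s)$ agrees with the one printed in \cite[Proposition 5.4]{Jin} whenever $\mathcal D$ is of tube type. In the other cases the numerators there have to be shifted. By \eqref{eq:hua} they are $\Gamma(s+l-\frac12-2i)$ in Case IV with $n$ odd, and $\Gamma(s+\frac{l-r}2-i)$ in Case V. For example, for $\mathrm U(2,1)$ the integral is $\int(1-\|z\|^2)^{x-3}dz=\pi^2/((x-1)(x-2))$, taken over the unit ball of $\C^2$.
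\end{rem}

\end{document}
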